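\documentclass[leqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{wrn}[thm]{Warning}

\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rchi}{\widetilde{\chi}}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
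\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cross}{cr}
\DeclareMathOperator*{\colim}{colim}

\title{The Segal conjecture in Goodwillie calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barthel, Hilman and Konovalov formulated a Segal conjecture for $d$-excisive functors of spectra, proved it $p$-adically when $d=p$ is prime, and asked what can be said for other $d$. We answer this question. Their statement holds $p$-adically if and only if $d\leq p$. More generally, we decide the completion theorem for every degree, every prime and every family of derivatives. For the family of all nonlinear derivatives it holds integrally in every degree, and no other nontrivial family has this property. We also prove that it holds $p$-adically for every family if the Taylor tower of $\Sigma^\infty\Omega^\infty$ is regarded as a pro-object.
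\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent\textbf{Motivation from the Segal conjecture}: Let $G$ be a finite group and let $\Sph_G$ be the genuine equivariant sphere spectrum. One can complete $\Sph_G$ algebraically, at the augmentation ideal $I$ of the Burnside ring, or geometrically, by keeping only its underlying spectrum with $G$-action. The Segal conjecture, proved by Carlsson \cite{Car}, says that the two completions agree:
\[ (\Sph_G)^\wedge_I \simeq F(EG_+,\Sph_G). \]
Adams, Haeberly, Jackowski and May \cite{AHJM} extended this to any family $\mathcal F$ of subgroups. The space $EG$ is then replaced by $E\mathcal F$, and $I$ by the ideal of elements whose marks vanish on $\mathcal F$.

Both completions have counterparts in Goodwillie calculus. Let $\Exc_d$ be the $\infty$-category of reduced $d$-excisive functors from finite spectra to spectra. Glasman \cite{Gla} identified $\Exc_d$ with spectral Mackey functors on the category of nonempty sets of size at most $d$ and surjections. Barthel, Hilman and Konovalov \cite{BHK} refined this to an equivalence of parametrized symmetric monoidal $\infty$-categories. The resulting dictionary, part of which is due to Arone, Barthel, Heard and Sanders \cite{ABHS}, reads as follows:
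\begin{enumerate}[leftmargin=6ex]
\item The sphere spectrum corresponds to $\one_d\coloneqq P_d\Sigma^\infty\Omega^\infty$.
\item The geometric fixed point functors correspond to the derivatives $\partial_1,\dots,\partial_d$. Here $\partial_d$ plays the part of the trivial subgroup and $\partial_1$ that of the whole group.
\item The Burnside ring corresponds to the \emph{Goodwillie--Burnside ring} $A(d)=\pi_0\Nat(\one_d,\one_d)$. Its marks $\phi_k\colon A(d)\to\ZZ$ are induced by the $\partial_k$, and its augmentation ideal is $I(d)=\ker\phi_d$.
\end{enumerate}
The Segal conjecture then becomes the assertion that the canonical map
\begin{equation}\label{eq:segal}
(P_d\Sigma^\infty\Omega^\infty)^\wedge_{I(d)}\longrightarrow \big((-)^{\otimes d}\big)^{h\Sigma_d} \tag{$\ast$}
\end{equation}
is an equivalence. For $d=2$ this is Lin's theorem \cite{Lin}. Barthel, Hilman and Konovalov observe that it fails for $d=3$, and prove that \eqref{eq:segal} is a $p$-adic equivalence when $d=p$ is prime \cite[Theorem~E]{BHK}. They leave the following open \cite[\S1]{BHK}.

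\medskip
\textbf{Question}: For which other values of $d$ does a form of the Segal conjecture hold in $\Exc_d$?
\medskip

To answer it, we let the family vary as well as $d$. The analogues of the nonempty proper families of subgroups are the intervals $\{m+1,\dots,d\}$ with $1\leq m<d$. Such an interval determines an ideal
\[ I(d,m)\coloneqq \bigcap_{m<k\leq d}\ker\phi_k . \]
It also determines a localization $F\to L_mF$, the initial map from $F$ to a functor which receives no nonzero maps from $m$-excisive functors. The functor $L_mF$ depends only on the fiber of $F\to P_mF$. There is a comparison map
\[ \gamma_{d,m}\colon (\one_d)^\wedge_{I(d,m)}\longrightarrow L_m\one_d, \]
and $\gamma_{d,d-1}$ is the map \eqref{eq:segal}.

\begin{thm}\label{thm:main}
Let $1\leq m<d$ and let $p$ be a prime.
\begin{enumerate}
\item The map $\gamma_{d,m}$ is an equivalence if and only if $m=1$. Moreover, $F^\wedge_{I(d,1)}\simeq L_1F$ for every compact object $F$ of $\Exc_d$.
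\item The map $\gamma_{d,m}$ is a $p$-adic equivalence if and only if $m=1$ or $d\leq p$.
\end{enumerate}
In particular, \eqref{eq:segal} is a $p$-adic equivalence if and only if $d\leq p$.
\end{thm}

\begin{rem}
The case $m=1$ corresponds to the family of all proper subgroups. It is Lin's theorem when $d=2$, and Theorem~\ref{thm:main} extends it integrally to every degree. Its content is that for all $p\leq d$, the spectrum of natural transformations from the identity to $P_d\Sigma^\infty\Omega^\infty$ has trivial $p$-completion. For $d=p$, this vanishing is equivalent to the theorem of \cite{BHK} (Proposition~\ref{prp:criterion}).
\end{rem}

For $m\geq2$ the completion theorem thus fails at every stage $d>p$ of the Taylor tower. However, the error at a given stage does not lift far up the tower. Let $R_m\one_d$ denote the fiber of $\one_d\to L_m\one_d$.

\begin{thm}\label{thm:tower}
Let $m,d\geq1$ and let $q>m$ be a power of $p$. Then the map $R_m\one_{qd}\to R_m\one_d$ is null after $p$-completion. Consequently, for every $m$ the map of towers
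\[ \big\{(\one_d)^\wedge_p\big\}_d\longrightarrow \big\{(L_m\one_d)^\wedge_p\big\}_d \]
is a pro-equivalence.
\end{thm}

No ideal appears here because completion at $I(d,m)$ is a $p$-adic equivalence once $d\geq m+p-1$.

\subsection*{Where does the obstruction come from?}
Write $D_n(X)=(X^{\otimes n})_{h\Sigma_n}$ for the layers of $\Sigma^\infty\Omega^\infty$. The fiber of $\gamma_{d,m}$ is controlled by natural transformations $X^{\otimes k}\to D_n(X)$ for $k\leq m$. We use Carlsson's theorem to filter the spectrum of these, after $p$-completion, with one piece for each $\FF_p$-vector space $K$ equipped with $k$ subspaces that intersect in zero and whose indices add up to $n$.

When $k=1$, the Weyl group of such a piece is $\GL(K)$ and its homology is that of $\GL(K)$ with Steinberg coefficients. This vanishes for $\dim K\geq 2$. Only $D_1$ and $D_p$ contribute, and their contributions cancel. When $k\geq2$, the Weyl groups also contain translations, which contribute classifying spaces of elementary abelian groups. We show with Morava $K$-theory that the pieces then never cancel completely.

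Several of the techniques have well-known antecedents. The reduction to elementary abelian groups and the Tits building occur in the proofs of the Segal conjecture \cite{Car,CMP}, and the calculation for $k=1$ (Theorem~\ref{thm:linear}) has an algebraic counterpart in the work of Adams, Gunawardena and Miller \cite{AGM}. The retraction used for Theorem~\ref{thm:tower} is a form of the Frobenius of Nikolaus and Scholze \cite{NS}. Yuan \cite{Yua} uses both this Frobenius and the acyclicity of the Steinberg module in his study of cochain algebras.

\subsection*{Linear overview}
The paper is arranged as follows.
\begin{enumerate}[leftmargin=6ex]
\item[(\S2)] We construct $\gamma_{d,m}$ and reduce its study to that of certain obstruction spectra $O(k,d)$ (Proposition~\ref{prp:criterion}). We then filter these by inverse limits of Thom spectra (Proposition~\ref{prp:layers}).
\item[(\S3)] We factor the maps in the Taylor tower through the fixed points of a norm and deduce Theorem~\ref{thm:tower}.
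\item[(\S4)] We compute the inverse limits of Thom spectra by means of a limit indexed by a $G$-poset of $p$-subgroups (Theorem~\ref{thm:thom}).
\item[(\S5)] We show that $O(1,d)$ is $p$-adically trivial for $d\geq p$ (Corollary~\ref{cor:vanishing}).
\item[(\S6)] We show that $O(k,d)$ is $p$-adically nontrivial for $2\leq k\leq d$ (Theorem~\ref{thm:nonvanishing}) and prove Theorem~\ref{thm:main}.
\end{enumerate}

\subsection*{Notation and conventions}
Throughout, $p$ is a prime. We write $\Fun_*$ for the $\infty$-category of reduced functors $\Sp^\omega\to\Sp$ and $\Nat$ for mapping spectra between functors. The symbol $\otimes$ between functors denotes the pointwise smash product, and $T^k(X)=X^{\otimes k}$. An object $Y$ is \emph{$p$-acyclic} if $Y/p\simeq0$, and a map is a \emph{$p$-adic equivalence} if its fiber is $p$-acyclic. Both conditions are preserved by limits and by $\Nat(F,-)$. The \emph{pieces} of a finite filtration are its successive cofibers. A chain in a poset may be empty, and $|\sigma|$ is the number of elements of the chain $\sigma$. The reduced Euler characteristic of a finite poset is thus $\rchi=-\sum_\sigma(-1)^{|\sigma|}$.

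\section{Completions of excisive functors}

In this section, we define the two completions and express the difference between them in terms of Thom spectra.

\subsection*{Geometric completion}
We use the following standard facts.

\begin{rec}[{\cite{Goo}}]\label{rec:calculus}
The subcategory $\Exc_d\subset\Fun_*$ is closed under limits and colimits, and its inclusion has a left adjoint $P_d$. The fiber of $P_kF\to P_{k-1}F$ is $X\mapsto(\partial_kF\otimes X^{\otimes k})_{h\Sigma_k}$. For $F=\Sigma^\infty\Omega^\infty$ this fiber is $D_k$; see also \cite{AK}. If $F$ is $a$-excisive and $F'$ is $b$-excisive, then $F\otimes F'$ is $(a+b)$-excisive.

The cross-effect $\cross_k$ takes $\Fun_*$ to functors of $k$ variables which are reduced in each variable. It vanishes on $\Exc_{k-1}$, and it is both left and right adjoint to restriction along the diagonal; see \cite[\S2.1]{BHK}.
\end{rec}

\begin{dfn}
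Let $R_m\colon\Fun_*\to\Exc_m$ be the right adjoint of the inclusion, as in McCarthy's dual calculus \cite{McC}. Let $L_mF$ be the cofiber of the counit $R_mF\to F$.
\end{dfn}

The map $F\to L_mF$ is characterized by two properties: its fiber is $m$-excisive, and $\Nat(F',L_mF)\simeq0$ for all $F'\in\Exc_m$.

\begin{lem}\label{lem:generators}
The functor $R_mF$ is zero resp.\ $p$-acyclic if and only if $\Nat(T^k,F)$ is zero resp.\ $p$-acyclic for all $1\leq k\leq m$.
\end{lem}
\begin{proof}
By the description of the layers, $T^1,\dots,T^m$ generate $\Exc_m$ under colimits and desuspensions. Since $\Nat(T^k,R_mF)\simeq\Nat(T^k,F)$ for $k\leq m$, the first assertion follows. Apply it to $F/p$ to get the second.
\end{proof}

\begin{exm}[{cf.\ \cite{McC,Kuh}}]
The functor $(T^d)^{h\Sigma_d}$ is $d$-excisive, and it receives no nonzero maps from $\Exc_{d-1}$ by the cross-effect adjunction. The diagonal of $\Omega^\infty X$ and the counit $\Sigma^\infty\Omega^\infty X\to X$ induce a map $\one_d\to(T^d)^{h\Sigma_d}$, which is an equivalence on $\cross_d$. Hence $L_{d-1}\one_d\simeq(T^d)^{h\Sigma_d}$.
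\end{exm}

\subsection*{Algebraic completion}

\begin{rec}[{\cite{ABHS}}]\label{rec:burnside}
Day convolution $\circledast$ makes $\Exc_d$ a presentably symmetric monoidal $\infty$-category with unit $\one_d$, in which compact objects are dualizable. The functors $\partial_k\colon\Exc_d\to\Sp$, $1\leq k\leq d$, are symmetric monoidal and preserve colimits. The induced map $(\phi_1,\dots,\phi_d)\colon A(d)\to\ZZ^d$ is injective. Its image is spanned by the vectors $(|\mathrm{Surj}(k,i)|)_k$ for $1\leq i\leq d$, or equivalently by the vectors $(n,n^2,\dots,n^d)$ for $n\geq1$. In particular, it has finite index.
\end{rec}

Each $a\in A(d)$ acts naturally on every $F\in\Exc_d$, and acts on $\partial_kF$ as multiplication by $\phi_k(a)$. Let $I\subset A(d)$ be an ideal. Recall that $F$ is \emph{$I$-complete} if $\Nat(F',F)\simeq0$ whenever some element of $I$ acts invertibly on $F'$. The completion $F\mapsto F^\wedge_I$ is left adjoint to the inclusion of the $I$-complete objects. It is exact and annihilates every such $F'$.

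\begin{cnstr}\label{cnstr:gamma}
If an element of $I(d,m)$ acts invertibly on $F'\in\Exc_d$, then $\partial_kF'\simeq0$ for $k>m$, so $F'$ is $m$-excisive. It follows that $L_mF$ is $I(d,m)$-complete for each $F\in\Exc_d$. We obtain a map $F^\wedge_{I(d,m)}\to L_mF$ with fiber $(R_mF)^\wedge_{I(d,m)}$. For $F=\one_d$ this is $\gamma_{d,m}$.
\end{cnstr}

The next lemma is implicit in the description of $\operatorname{Spec}A(d)$ in \cite{ABHS}. Partition $\{1,\dots,d\}$ into residue classes modulo $p-1$, and call these \emph{blocks}.

\begin{lem}\label{lem:blocks}
For each block $c$ there is an idempotent $e_c\in A(d)_{(p)}$ with $\phi_k(e_c)=1$ for $k\in c$ and $\phi_k(e_c)=0$ otherwise. The ideal $\fm_c=\ker(\phi_k\bmod p)$ does not depend on $k\in c$, and $e_cA(d)_{(p)}$ is the localization of $A(d)$ at $\fm_c$. Moreover, $I(d,m)\subset\fm_c$ if and only if $c$ meets $\{m+1,\dots,d\}$.
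\end{lem}
\begin{proof}
Since $\ZZ^d$ is integral over $A(d)$, every maximal ideal containing $p$ is the kernel of some $\phi_k\bmod p$. Evaluating on the vectors $(n^k)_k$ shows that $\phi_k\equiv\phi_l \pmod p$ if and only if $k\equiv l\pmod{p-1}$. Let $g\geq1$ be a primitive root modulo $p$. The monic polynomials $\prod_{k\in c}(x-g^k)$ are pairwise coprime modulo $p$, hence pairwise comaximal in $\ZZ_{(p)}[x]$. The Chinese remainder theorem then gives $e_c$ as a polynomial in $(g^k)_k$. The ring $e_cA(d)_{(p)}$ is finite over $\ZZ_{(p)}$, and its only maximal ideal is the one coming from $\fm_c$. Finally, the prime $\fm_c$ contains $I(d,m)$ if and only if it contains $\ker\phi_k$ for some $k>m$, and it contains $\ker\phi_k$ exactly when $k\in c$.
\end{proof}

\begin{dfn}
For $1\leq k\leq d$, the \emph{obstruction spectrum} is $O(k,d)\coloneqq\Nat(T^k,\one_d)$.
\end{dfn}

\begin{prp}\label{prp:criterion}
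The map $\gamma_{d,m}$ is a $p$-adic equivalence if and only if $O(k,d)$ is $p$-acyclic for every $k\leq m$ whose block meets $\{m+1,\dots,d\}$.
\end{prp}
\begin{proof}
Put $I=I(d,m)$ and $Y=\one_d/p=\bigoplus_ce_cY$. Let $e$ be the sum of the $e_c$ over the blocks that meet $\{m+1,\dots,d\}$. For such a block, $I$ acts nilpotently on $e_cY$, because the action factors through the Artin local ring $e_cA(d)_{(p)}/p^2$. Thus $e_cY$ is $I$-complete. For any other block, some element of $I$ acts invertibly on $e_cY$. Hence $Y^\wedge_I\simeq eY$, and $(1-e)Y$ is $m$-excisive.

The map $\gamma_{d,m}/p$ is therefore $eY\to L_m(eY)$. By Lemma~\ref{lem:generators}, it is an equivalence if and only if $\Nat(T^k,eY)\simeq\Nat(eT^k_{(p)},Y)$ vanishes for all $k\leq m$. Taking derivatives shows that $eT^k_{(p)}$ is $T^k_{(p)}$ if $\phi_k(e)=1$ and is zero otherwise.
\end{proof}

\subsection*{The layers of the obstruction}

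\begin{ntn}
Let $G$ be a finite group and $V$ a finite-dimensional real representation of $G$. Define
\[ Z(G,V)\coloneqq\lim_j\,(S^{-jV})_{hG}, \]
with transition maps induced by $S^0\to S^V$. Let $\bar\rho_n$ be the reduced permutation representation of $\Sigma_n$. For positive integers $n_1,\dots,n_k$, put
\[ Z(n_1,\dots,n_k)\coloneqq Z(\Sigma_{n_1}\times\dots\times\Sigma_{n_k},\ \bar\rho_{n_1}\oplus\dots\oplus\bar\rho_{n_k}). \]
Note that $Z(1,\dots,1)=\Sph$.
\end{ntn}

\begin{prp}\label{prp:layers}
We have $\Nat(T^k,D_n)\simeq\bigoplus_{n_1+\dots+n_k=n}Z(n_1,\dots,n_k)$. Consequently, $O(k,d)$ has a finite filtration with one piece $Z(n_1,\dots,n_k)$ for each tuple of positive integers with $\sum n_i\leq d$.
\end{prp}
\begin{proof}
There is a natural equivalence $X\simeq\colim_j\Sigma^{-j}\Sigma^\infty\Map(S^{-j},X)$. Apply it to each variable of $X_1\otimes\dots\otimes X_k$. The cross-effect adjunction and the pointed Yoneda lemma then give
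\[ \Nat(T^k,F)\simeq\lim_j\Sigma^{jk}\cross_kF(S^{-j},\dots,S^{-j}), \]
where the transition maps are the assembly maps in each variable. The binomial formula for extended powers gives
\[ \cross_kD_n(X_1,\dots,X_k)\simeq\bigoplus_{n_1+\dots+n_k=n}D_{n_1}(X_1)\otimes\dots\otimes D_{n_k}(X_k), \]
with all $n_i\geq1$. Finally, $\Sigma^jD_n(S^{-j})\simeq(S^{-j\bar\rho_n})_{h\Sigma_n}$, and the assembly map $\Sigma D_n(X)\to D_n(\Sigma X)$ is induced by the diagonal $S^1\to S^n$, that is, by $S^0\to S^{\bar\rho_n}$. The second assertion follows by applying $\Nat(T^k,-)$ to the Taylor tower of $\one_d$.
\end{proof}

\section{The Taylor tower as a pro-object}

In this section, we prove Theorem~\ref{thm:tower}. We first fix our notation for genuine equivariant spectra, for which we refer to \cite{LMS}.

\begin{rec}\label{rec:isotropy}
For a subgroup $Q\leq G$, write $W_Q=N_G(Q)/Q$ for the Weyl group and $\Phi^Q$ for geometric fixed points. Let $\mathcal F$ be a nonempty family of subgroups and $Y$ a genuine $G$-spectrum. Then $(E\mathcal F_+\otimes Y)^G$ has a finite filtration, natural in $Y$, with one piece $(\Phi^QY)_{hW_Q}$ for each conjugacy class of $Q\in\mathcal F$. Its first stage is $Y_{hG}$.
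\end{rec}

\begin{rec}\label{rec:norm}
Let $q$ be a power of $p$ and let $N$ be the norm from spectra to genuine $C_q$-spectra \cite{HHR}. The underlying spectrum with action of $NY$ is $Y^{\otimes q}$. There are natural equivalences of spectra $\Phi^QNY\simeq Y^{\otimes q/|Q|}$, and $N\Sigma^\infty B\simeq\Sigma^\infty B^{\wedge q}$ for pointed spaces $B$.

Suppose that $Y$ is bounded below and has mod $p$ homology of finite type. Then $(NY)^{C_q}\to(Y^{\otimes q})^{hC_q}$ is a $p$-adic equivalence \cite{BBLR}; see also \cite[Corollary~II.4.9 and Theorem~III.1.7]{NS}.
\end{rec}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Define $F(X)=(N\one_d(X))^{C_q}$. We will show that $\one_{qd}\to\one_d$ factors through $F$ and that $R_mF$ is $p$-acyclic.

By Recollections~\ref{rec:isotropy} and \ref{rec:norm}, $F$ has a finite filtration whose pieces are homotopy orbits of the functors $\one_d^{\otimes q/|Q|}$. So $F$ is reduced and $qd$-excisive. Consider the natural map $(NY)^{C_q}\to\Phi^{C_q}NY\simeq Y$. For $Y=\Sigma^\infty B$, the diagonal $B\cong(B^{\wedge q})^{C_q}$ provides a section which is natural in $B$. Take $B=\Omega^\infty X$. By naturality, the composite
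\[ \Sigma^\infty\Omega^\infty\longrightarrow(N\Sigma^\infty\Omega^\infty)^{C_q}\longrightarrow F\longrightarrow\one_d \]
is the canonical map. The universal property of $P_{qd}$ now factors $\one_{qd}\to\one_d$ through $F$.

For $X$ finite, $\one_d(X)$ is an iterated extension of $D_1(X),\dots,D_d(X)$, so it is bounded below and of finite type. Hence $F\to(\one_d^{\otimes q})^{hC_q}$ is a $p$-adic equivalence, and so is
\[ \Nat(T^k,F)\longrightarrow\Nat(T^k,\one_d^{\otimes q})^{hC_q}. \]
For $k\leq m<q$ we have $\cross_qT^k\simeq0$, so the target vanishes by the cross-effect adjunction. By Lemma~\ref{lem:generators}, $R_mF$ is $p$-acyclic.
\end{proof}

\section{Inverse limits of Thom spectra}

In this section, we fix a finite group $G$ and a real representation $V\neq0$, and we compute $Z(G,V)$ up to $p$-adic equivalence. The Segal conjecture enters in the following form.

\begin{rec}\label{rec:segal}
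Let $E_p$ be the universal space for the family of $p$-subgroups of a finite group $\Gamma$, and let $Y$ be a compact genuine $\Gamma$-spectrum. Then $(E_{p+}\otimes Y)^\Gamma\to Y^{h\Gamma}$ is a $p$-adic equivalence.

Indeed, $Y^\Gamma\to Y^{h\Gamma}$ is completion at the augmentation ideal $I$ by \cite{Car}. Modulo $p$, this completion is the projection to the local factor of the $p$-local Burnside ring at $(p,I)$. By \cite{Dre}, the idempotent of this factor has mark $1$ on $p$-subgroups and mark $0$ on all other subgroups. So the summand of $Y_{(p)}$ that it defines is $E_{p+}\otimes Y_{(p)}$.
\end{rec}

\begin{ntn}
Let $\cP$ be the $G$-poset of nontrivial $p$-subgroups $H\leq G$ with $V^H\neq0$. For a subgroup $Q\leq G$, let
\[ \cP_Q\coloneqq\{H\in\cP : H\text{ is a normal subgroup of }Q\}. \]
The group $W_Q$ acts on $\cP_Q$ by conjugation.
\end{ntn}

\subsection*{A limit indexed by $p$-subgroups}
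Let $U$ be a countably infinite sum of regular representations of $G$. For $H\leq G$, let $A_H$ be the representation sphere of the orthogonal complement of $U^H$, formed as a colimit over finite-dimensional subspaces. For $Q\leq N_G(H)$, the space $A_H^Q$ is $S^0$ if $H\leq Q$ and is contractible otherwise.

We want the fiber of the map from the sphere to the limit of $H\mapsto\Sigma^\infty A_H$ over $\cP$. Since $G$ acts on $\cP$, this is a $G$-indexed limit, of the kind studied in \cite{DM,Sha}. We give an explicit cell model and use nothing else about it.

\begin{cnstr}
For $H\in\cP$, let $M_H$ be the reduced mapping cone of $S^0\to A_H$, so that $M_H/A_H=S^1$. An element $g\in G$ induces homeomorphisms $M_H\to M_{gHg^{-1}}$. These make $M=\bigwedge_{H\in\cP}M_H$ a pointed $G$-space. For a subset $\sigma\subset\cP$, put
\[ A_\sigma=\bigwedge_{H\in\sigma}A_H,\qquad M_\sigma=A_\sigma\wedge\bigwedge_{H\notin\sigma}M_H\ \subset M. \]
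Let $M'\subset M$ be the union of those $M_\sigma$ for which $\sigma$ is not a chain. Writing $\RR^{\cP}$ for the permutation representation, define the genuine $G$-spectrum
\[ C\coloneqq S^{-\RR^{\cP}}\otimes\Sigma^\infty(M/M'). \]
\end{cnstr}

\begin{lem}\label{lem:C}
The $G$-spectrum $C$ has the following properties.
\begin{enumerate}
\item It has a finite filtration with one piece $\Sigma^{-|\sigma|}\Ind_{G_\sigma}^G\Sigma^\infty A_\sigma$ for each $G$-orbit of chains $\sigma$ in $\cP$. Here $G_\sigma$ is the stabilizer of $\sigma$.
\item For $Q\leq G$, the spectrum $(\Phi^QC)_{hW_Q}$ has a finite filtration with one piece $\Sigma^{-|\sigma|}\Sigma^\infty_+B(W_Q)_\sigma$ for each $W_Q$-orbit of chains $\sigma$ in $\cP_Q$. If $\cP_Q$ is empty, then $\Phi^QC\simeq\Sph$ with trivial action.
\item The spectrum $\Phi^QC$ is finite, and $H_{-\ell}(\Phi^QC)\cong\widetilde H^{\ell-1}(\cP_Q)$ as $W_Q$-modules, with any coefficients.
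\end{enumerate}
\end{lem}
\begin{proof}
(1): Filter $M/M'$ by the images of the $G$-subcomplexes $\bigcup_{|\sigma|\geq\ell}M_\sigma$. The $\ell$th quotient is the wedge of the spaces $A_\sigma\wedge S^{\RR^{\cP\setminus\sigma}}$ over the chains with $|\sigma|=\ell$. The stabilizer of a chain fixes each of its members, so $\RR^\sigma$ is a trivial representation of $G_\sigma$. This gives the stated pieces.

(2): Apply $\Phi^Q$ to this filtration. The summand indexed by $\sigma$ contributes only if $Q$ normalizes and contains every member of $\sigma$, that is, if $\sigma\subset\cP_Q$. In that case it contributes $S^{-|\sigma|}$, on which $(W_Q)_\sigma$ acts trivially.

(3): By the proof of (2), $\Phi^QC$ has one cell of dimension $-|\sigma|$ for each chain $\sigma$ in $\cP_Q$, and $W_Q$ permutes these cells. It remains to identify the boundary maps.

Collapse $M_H$ to $M_H/A_H=S^1$ for each $H\not\leq Q$, and divide by the image of $M'$. This operation is $N_G(Q)$-equivariant and respects the filtration. It is an equivalence on the $Q$-fixed points of each filtration quotient. The $Q$-fixed points of the collapsed smash product have one factor for each $Q$-orbit in $\cP$. The factor is $S^1$ for an orbit of subgroups not contained in $Q$. For an orbit of subgroups of $Q$ it is the interval $[0,1]$, based at $1$, in which $A_H$ corresponds to $\{0,1\}$.

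A point lies in the image of $M'$ exactly when it is the basepoint or the subgroups with coordinate $0$ do not form a chain. A $Q$-invariant chain of subgroups of $Q$ is a chain in $\cP_Q$. So the cell indexed by $\sigma$ is the face of the cube on which precisely the coordinates in $\sigma$ vanish. Its codimension one faces that survive in the quotient are the cells indexed by the chains $\sigma\cup\{H\}$ in $\cP_Q$. Co-orient each face using the order of $\sigma$. The cellular chain complex of $\Phi^QC$ is then the augmented simplicial cochain complex of $\cP_Q$.
\end{proof}

\subsection*{The computation}

\begin{thm}\label{thm:thom}
The spectrum $\Sigma Z(G,V)$ is $p$-adically equivalent to a spectrum with a finite filtration that has one piece $(\Phi^KC)_{hW_K}$ for each conjugacy class of $p$-subgroups $K\leq G$ with $V^K=0$.
\end{thm}
\begin{proof}
We filter the tower $Y_j=(E_{p+}\otimes C\otimes S^{-jV})^G$ in two ways.

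First, we claim that $\lim_jY_j$ is $p$-acyclic. By Lemma~\ref{lem:C}(1) and the Wirthm\"uller isomorphism, it suffices to prove this for each of the towers
\[ (E_{p+}\otimes A_\sigma\otimes S^{-jV})^{G_\sigma}. \]
Let $H$ be the largest member of $\sigma$, or the trivial group if $\sigma$ is empty. In either case $V^H\neq0$. If $H\not\leq G_\sigma$, then $A_\sigma$ is $G_\sigma$-contractible and the tower vanishes. Otherwise $H$ is normal in $G_\sigma$, and $A_\sigma$ is a model for $\widetilde E\mathcal F$, where $\mathcal F$ is the family of subgroups of $G_\sigma$ not containing $H$. Put $\Gamma=G_\sigma/H$. The tower is then
\[ \big((E_p^H)_+\otimes S^{-jV^H}\big)^\Gamma. \]
Since $H$ is a $p$-group, $E_p^H$ is the universal space for the $p$-subgroups of $\Gamma$. By Recollection~\ref{rec:segal}, the limit of this tower is $p$-adically equivalent to $(\lim_jS^{-jV^H})^{h\Gamma}$. As $V^H\neq0$, the transition maps are null on underlying spectra, so this vanishes. The claim follows.

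Second, apply Recollection~\ref{rec:isotropy} to $Y_j$. The pieces are
\[ (\Phi^QC\otimes S^{-jV^Q})_{hW_Q}, \]
indexed by the conjugacy classes of $p$-subgroups $Q$. There are three cases.
\begin{itemize}
\item If $Q$ is trivial, the piece is $(S^{-jV})_{hG}$ by Lemma~\ref{lem:C}(2).
\item If $Q\in\cP$, then $Q$ is the largest element of $\cP_Q$. So $\Phi^QC\simeq0$ by Lemma~\ref{lem:C}(3).
\item If $V^Q=0$, the pieces form the constant tower with value $(\Phi^QC)_{hW_Q}$.
\end{itemize}
Passing to the limit, the cofiber of $Z(G,V)\to\lim_jY_j$ has a finite filtration with the stated pieces. By the claim, the map from this cofiber to $\Sigma Z(G,V)$ is a $p$-adic equivalence.
\end{proof}

For the rest of the paper, $G=\prod_i\Sigma_{n_i}$ and $V=\bigoplus_i\bar\rho_{n_i}$, with some $n_i>1$. Then $V^K=0$ if and only if $K$ is transitive on each of the $k$ sets on which $G$ acts.

\begin{lem}\label{lem:frattini}
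Let $K\leq G$ be a $p$-subgroup with $V^K=0$. If $K$ is not elementary abelian, then $\Phi^KC\simeq0$.
\end{lem}
\begin{proof}
Let $K_0\neq1$ be the Frattini subgroup of $K$, and write the $i$th set as $K/S_i$. Suppose that a normal subgroup $H$ of $K$ is intransitive on $K/S_i$. Then $HS_i\neq K$, so $HK_0S_i\neq K$, and $HK_0$ is also intransitive. Taking $H=1$ and $i$ with $n_i>1$ shows that $K_0\in\cP_K$. The inequalities $H\leq HK_0\geq K_0$ then contract $\cP_K$. Now apply Lemma~\ref{lem:C}(3).
\end{proof}

\section{The linear obstruction}

In this section, we treat the case $k=1$.

\begin{rec}[{\cite{CR,Hum}}]\label{rec:steinberg}
Let $K$ be an $\FF_p$-vector space of dimension $r\geq1$. The \emph{Tits building} of $K$ is the poset of its nonzero proper subspaces. Its reduced homology is concentrated in degree $r-2$, where it is the \emph{Steinberg module} $\St(K)$, free of rank $p^{r(r-1)/2}$. The $\FF_p[\GL(K)]$-module $\St(K)/p$ is irreducible and projective. We put $\St(0)=\ZZ$ and $\St_\QQ=\St\otimes\QQ$.

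Let $L\subset K$ be a line. The invariants of $\St_\QQ(K)$ under the unipotent radical of the stabilizer of $L$ form the representation $\St_\QQ(L)\otimes\St_\QQ(K/L)$ of $\GL(L)\times\GL(K/L)$. Here $\St_\QQ(L)$ is the trivial representation.
\end{rec}

\begin{thm}\label{thm:linear}
We have
\[ \Nat(\id,D_n)^\wedge_p\simeq\begin{cases}\Sph^\wedge_p&\text{if }n=1,\\ \Sigma^{-1}\Sph^\wedge_p&\text{if }n=p,\\ 0&\text{otherwise.}\end{cases} \]
\end{thm}
\begin{proof}
By Proposition~\ref{prp:layers}, $\Nat(\id,D_n)\simeq Z(n)$, and we may suppose that $n>1$. By Theorem~\ref{thm:thom} and Lemma~\ref{lem:frattini}, only transitive elementary abelian $p$-subgroups $K\leq\Sigma_n$ contribute. Such a subgroup acts regularly. It therefore exists only if $n=p^r$, and it is then unique up to conjugacy. Moreover, $W_K=\GL(K)$ and $\cP_K$ is the Tits building of $K$. So $\Sigma Z(p^r)$ is $p$-adically equivalent to $(\Phi^KC)_{h\GL(K)}$.

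If $r=1$, then $\cP_K$ is empty and this spectrum is $\Sigma^\infty_+B\FF_p^\times$, which is $p$-adically the sphere. Suppose that $r\geq2$. By Lemma~\ref{lem:C}(3), the mod $p$ homology of $\Phi^KC$ is the dual of $\St(K)/p$, placed in a single degree. This module is projective, so its higher group homology vanishes. It is irreducible of dimension greater than one, so its coinvariants vanish too. Thus $(\Phi^KC)_{h\GL(K)}$ is bounded below with trivial mod $p$ homology, and hence is $p$-acyclic.
\end{proof}

\begin{cor}\label{cor:vanishing}
The spectrum $O(1,d)$ is $p$-acyclic for every $d\geq p$.
\end{cor}
\begin{proof}
For $n\geq2$, the fiber of $O(1,n)\to O(1,n-1)$ is $\Nat(\id,D_n)$. By Theorem~\ref{thm:linear}, this map is a $p$-adic equivalence unless $n=p$. So it suffices to treat $d=p$, and there is a cofiber sequence
\[ O(1,p)^\wedge_p\longrightarrow O(1,1)^\wedge_p=\Sph^\wedge_p\overset{\delta}{\longrightarrow}\Sph^\wedge_p. \]
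Since $R_1\one_d\simeq O(1,d)\otimes\id$, the first map is null by Theorem~\ref{thm:tower} with $m=d=1$ and $q=p$. Hence $\delta\in\ZZ_p$ has a left inverse, and so is a unit.
\end{proof}

\section{The higher obstructions}

In this section, we prove that the remaining obstructions never vanish, and then assemble the proof of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:nonvanishing}
For $2\leq k\leq d$, the spectrum $O(k,d)$ is not $p$-acyclic.
\end{thm}

We will compute an Euler characteristic, so that no attaching maps need to be identified.

\begin{rec}\label{rec:HKR}
Let $t\geq1$. Suppose that the height $t$ Morava $K$-theory at $p$ of a spectrum $Y$ is finite-dimensional, and let $\chi_t(Y)$ be its even dimension minus its odd dimension. The invariant $\chi_t$ is additive in cofiber sequences and is preserved by $p$-adic equivalences.

For a finite group $\Gamma$, the number $\chi_t(\Sigma^\infty_+B\Gamma)$ is defined \cite{Rav}, and it counts conjugacy classes of commuting $t$-tuples of elements of $p$-power order \cite[Theorem~B]{HKR}. By the orbit-counting formula, it equals $|\Gamma^{(t)}|/|\Gamma|$. Here $\Gamma^{(t)}$ is the set of commuting tuples $(g_1,\dots,g_t,g)$ in which $g_1,\dots,g_t$ have $p$-power order.
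\end{rec}

\subsection*{Configurations of subspaces}

\begin{dfn}
A \emph{configuration} is a finite-dimensional $\FF_p$-vector space $K$ together with subspaces $N_1,\dots,N_k$ such that $\bigcap_iN_i=0$. We denote it by $K$. Put
\[ K_i=K/N_i,\qquad r_i=\dim K_i,\qquad E=\Big(\prod_iK_i\Big)\Big/K. \]
The \emph{rank} of the configuration is $r=\dim K$, its \emph{weight} is $\sum_ip^{r_i}$, and its \emph{excess} is $\dim E=\sum_ir_i-r$. Let $\Gamma\leq\GL(K)$ be the subgroup preserving every $N_i$, and let $\Gamma_0\leq\Gamma$ be the kernel of its action on $E$.
\end{dfn}

Let $K$ act on each set $K_i$ by translation. In this way, isomorphism classes of configurations with $|K_i|=n_i$ correspond to conjugacy classes of elementary abelian $p$-subgroups of $G=\prod_i\Sigma_{n_i}$ with $V^K=0$. The centralizer of $K$ in $G$ is $\prod_iK_i$. Its normalizer acts on $K$ through $\Gamma$, and each element of $\Gamma$ is realized by its linear action on the $K_i$. Therefore
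\[ W_K=E\rtimes\Gamma,\qquad \cP_K=\{0\neq H\subset K : H+N_i\neq K\text{ for some }i\}, \]
and $E$ acts trivially on $\cP_K$. For $K\neq0$, define a polynomial
\[ f_K(x)\coloneqq\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\rchi(\cP_K^\gamma)\,x^{\dim E^\gamma}\ \in\QQ[x]. \]
For $K=0$, put $f_K=1$.

\begin{prp}\label{prp:euler}
For all $t\geq1$, the number $\chi_t(O(k,d))$ is defined and equals $\sum_Kf_K(p^t)$. The sum runs over the isomorphism classes of configurations of weight at most $d$.
\end{prp}
\begin{proof}
The zero configuration accounts for the piece $Z(1,\dots,1)=\Sph$ in Proposition~\ref{prp:layers}. By Theorem~\ref{thm:thom} and Lemma~\ref{lem:frattini}, it remains to show that $-\chi_t((\Phi^KC)_{hW})=f_K(p^t)$ for $K\neq0$, where $W=W_K$. Lemma~\ref{lem:C}(2) and Recollection~\ref{rec:HKR} give
\[ -\chi_t\big((\Phi^KC)_{hW}\big)=-\frac1{|W|}\sum_{\sigma}(-1)^{|\sigma|}\,|W_\sigma^{(t)}|=\frac1{|W|}\sum_{\alpha\in W^{(t)}}\rchi(\cP_K^\alpha), \]
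where $\sigma$ runs over all chains in $\cP_K$.

Let $B\leq\Gamma$ be the abelian group generated by the image of $\alpha$, and suppose that its Sylow $p$-subgroup $B_p$ is nontrivial. We claim that $\cP_K^\alpha$ is contractible. The subspace $H_0=[K,B_p]$ is nonzero and $B$-invariant. If $H$ is $B$-invariant and $H+N_i\neq K$, then the $\FF_p[B_p]$-module $K/(H+N_i)$ has nonzero coinvariants. In other words, $H+H_0+N_i\neq K$. This applies to every $H\in\cP_K^\alpha$ for some $i$, and also to $H=0$. So $H\subset H+H_0\supset H_0$ contracts $\cP_K^\alpha$, as claimed.

We may therefore restrict the sum to tuples $\alpha=(g_1,\dots,g_t,g)$ with $g_1,\dots,g_t\in E$. For each $\gamma\in\Gamma$ there are $|E|$ choices of $g$ above $\gamma$, and then $|E^\gamma|^t$ choices of $g_1,\dots,g_t$. Since $|W|=|E|\,|\Gamma|$, the result is $f_K(p^t)$.
\end{proof}

\begin{lem}\label{lem:leading}
Let $K$ be a configuration of rank $r$ and excess $e$. Then $\deg f_K\leq e$. If some $N_i$ is zero, then the coefficient of $x^e$ in $f_K$ is $(-1)^r\lambda_K$, where
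\[ \lambda_K=\frac{\dim\St_\QQ(K)^{\Gamma_0}}{[\Gamma:\Gamma_0]}\geq0. \]
\end{lem}
\begin{proof}
The degree bound and the case $K=0$ are immediate. For $K\neq0$, the coefficient of $x^e$ is $|\Gamma|^{-1}\sum_{\gamma\in\Gamma_0}\rchi(\cP_K^\gamma)$. If some $N_i$ is zero, then $\cP_K$ is the Tits building. By the Lefschetz formula, $\rchi(\cP_K^\gamma)$ is then $(-1)^r$ times the trace of $\gamma$ on $\St_\QQ(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonvanishing}]
Let $f=\sum_Kf_K$, summed over the configurations of weight at most $d$. By Proposition~\ref{prp:euler}, it suffices to show that $f\neq0$, for then $\chi_t(O(k,d))\neq0$ when $t$ is large.

Let $a\geq0$ be the largest integer with $kp^a\leq d$, and put
\[ b=\left\lfloor\frac{d-kp^a}{p^{a+1}-p^a}\right\rfloor, \qquad\text{so that}\quad 0\leq b\leq k-1. \]
By convexity, $p^s\geq p^a+(s-a)(p^{a+1}-p^a)$ for every integer $s$. Hence every configuration of weight at most $d$ satisfies $\sum_ir_i\leq ka+b$. We sort these configurations by rank.

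\begin{enumerate}[label=(\roman*),leftmargin=6ex]
\item Suppose that $r\leq a$. The excess is at most $(k-1)r\leq(k-1)a$. Since $k\geq2$, it equals $(k-1)a$ only for the configuration with $K=\FF_p^a$ and all $N_i=0$. This configuration has weight $kp^a\leq d$. Its group $\Gamma=\GL_a(\FF_p)$ acts faithfully on $E\cong K^{k-1}$. So its value of $\lambda_K$ is
\[ \lambda\coloneqq\frac{p^{a(a-1)/2}}{|\GL_a(\FF_p)|}>0. \]
\item Suppose that $r\geq a+1$. The excess is at most $e\coloneqq(k-1)a+b-1$. Equality forces $r=a+1$ and $\sum_ir_i=ka+b$. If in addition $b\geq1$, then some $r_i$ equals $a+1$, so $N_i=0$. By Lemma~\ref{lem:leading}, the configuration then contributes $(-1)^{a+1}\lambda_K$ to the coefficient of $x^e$.
\end{enumerate}

If $b=0$, the coefficient of $x^{(k-1)a}$ in $f$ is $(-1)^a\lambda\neq0$, and we are done.

Suppose that $b\geq1$, and fix a line $L\subset\FF_p^{a+1}$. For a subset $J\subset\{1,\dots,k\}$ of size $b$, let $K_J$ be the configuration on $K=\FF_p^{a+1}$ with $N_i=0$ for $i\in J$ and $N_i=L$ for $i\notin J$. These configurations are pairwise nonisomorphic. Each has excess $e$ and weight $bp^{a+1}+(k-b)p^a\leq d$. Since $b<k$, the group $\Gamma$ is the stabilizer of $L$, and
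\[ E\cong K^{b-1}\oplus(K/L)^{k-b}. \]

If $b\geq2$, then $\Gamma_0$ is trivial, so $\lambda_{K_J}>0$. The configurations in (i) have excess less than $e$. All nonzero contributions to the coefficient of $x^e$ thus have the same sign, and there is at least one.

If $b=1$, then $\Gamma_0$ is the kernel of $\Gamma\to\GL(K/L)$. By Recollection~\ref{rec:steinberg}, $\St_\QQ(K)^{\Gamma_0}\cong\St_\QQ(K/L)$, so $\lambda_{K_J}=\lambda$. There are $k$ choices of $J$. Now $e=(k-1)a$, and the only contribution of the opposite sign is the single one from (i). So $(-1)^{a+1}$ times the coefficient of $x^e$ in $f$ is at least $(k-1)\lambda>0$.
\end{proof}

\begin{wrn}
The spectrum $Z(n_1,\dots,n_k)$ is in general not the smash product of the $Z(n_i)$, even $p$-adically. For $p=2$ we have $\chi_t(Z(2))=-1$, whereas $\chi_t(Z(2,2))=1-2^t$. The term $-2^t$ comes from the diagonal subgroup of $\Sigma_2\times\Sigma_2$. For $d=2,3,4$, the values of $\chi_t(O(2,d))$ are $1$, $-1$ and $-2^t$. So the cancellation of Corollary~\ref{cor:vanishing} cannot be carried out one variable at a time.
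\end{wrn}

\subsection*{The completion theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first prove (2), using Proposition~\ref{prp:criterion}. Suppose that $k\leq m<l\leq d$ and $k\equiv l\pmod{p-1}$. Then $d\geq k+p-1\geq p$. If $m=1$ or $d\leq p$, this forces $k=1$, and $O(1,d)$ is $p$-acyclic by Corollary~\ref{cor:vanishing}. So $\gamma_{d,m}$ is a $p$-adic equivalence in these cases.

Conversely, suppose that $m\geq2$ and $d>p$. Put $k=\min(m,d-p+1)$ and $l=k+p-1$. Then $2\leq k\leq m<l\leq d$, and $O(k,d)$ is not $p$-acyclic by Theorem~\ref{thm:nonvanishing}. So $\gamma_{d,m}$ is not a $p$-adic equivalence.

We now prove (1). If $m\geq2$, then $d\geq3$, so $\gamma_{d,m}$ is not even a $2$-adic equivalence. Let $m=1$ and put $I=I(d,1)$. Since $A(d)$ has finite index in $\ZZ^d$, we have $\phi_1(I)=n\ZZ$ for some $n\geq1$. Choose $a\in I$ with $\phi_1(a)=n$.

Let $p$ be a prime dividing $n$. Then $I\subset\ker(\phi_1\bmod p)$. By Lemma~\ref{lem:blocks}, some $l\in\{2,\dots,d\}$ is congruent to $1$ modulo $p-1$, so $p\leq d$. By Corollary~\ref{cor:vanishing}, $p$ acts invertibly on $O(1,d)$. Hence so does $n$, and $a$ acts invertibly on $R_1\one_d\simeq O(1,d)\otimes\id$.

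Finally, let $F\in\Exc_d$ be compact, with dual $F^\vee$. Since the derivatives are monoidal, $\Exc_1$ is an ideal for $\circledast$. So $F\circledast R_1\one_d$ is $1$-excisive, and for $F'\in\Exc_1$ we have
\[ \Nat(F',F\circledast L_1\one_d)\simeq\Nat(F'\circledast F^\vee,L_1\one_d)\simeq0. \]
It follows that $R_1F\simeq F\circledast R_1\one_d$. The element $a\in I$ acts invertibly on this functor, so $(R_1F)^\wedge_I\simeq0$. By Construction~\ref{cnstr:gamma}, the map $F^\wedge_I\to L_1F$ is an equivalence. The case $F=\one_d$ is $\gamma_{d,1}$.
\end{proof}

\end{document}
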